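# A short proof of the Quillen stratification for modules over transporter categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved a Quillen stratification for the support variety of any module over a finite transporter category algebra. His proof rests on Quillen's stratification for $G$-spaces, the Alperin–Evens–Avrunin theorem and the Avrunin–Scott subgroup theorem. We give a direct proof that uses none of them. We localize at one point of the variety. Chern classes show that a minimal subgroup carrying the point is elementary abelian, and one idempotent shows that this subgroup is unique up to conjugacy.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $P$ be a finite $G$-poset. The *transporter category* $\mathcal T=G\propto P$ has the elements of $P$ as objects. A morphism $x\to y$ is an element $g\in G$ with $gx\le y$. A module over a finite category $\mathcal C$ is a functor from $\mathcal C$ to finite-dimensional $k$-vector spaces, or equivalently a finitely generated $k\mathcal C$-module.

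Cohomology has coefficients in $k$ unless others are shown. We write $H(-)$ for the whole cohomology ring if $p=2$, and for its even part if $p$ is odd. The pointwise tensor product with a module $M$ gives a ring map
$$\phi_M:H(\mathcal C)\to \operatorname{Ext}^*_{k\mathcal C}(M,M).$$
Put $V_{\mathcal C}=\operatorname{MaxSpec}H(\mathcal C)$. The *support variety* $V_{\mathcal C}(M)\subseteq V_{\mathcal C}$ is the zero set of $\ker\phi_M$. Restrictions of $M$ are again written $M$.

A *Quillen pair* $(E,C)$ consists of an elementary abelian $p$-subgroup $E\le G$, possibly trivial, and a connected component $C$ of $P^E$. Then $E\times C$ is a subcategory of $\mathcal T$. By the Künneth formula, the restriction $H(E\times C)\to H(E)$ at $x\in C$ is independent of $x$ and is surjective with nilpotent kernel. So we identify $V_{E\times C}$ with $V_E$ and obtain a map $\iota_{E,C}:V_E\to V_{\mathcal T}$.

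Let $V_E^+$ be the set of points of $V_E$ that do not come from a proper subgroup of $E$, and put
$$V_{E\times C}(M)^+=V_E^+\cap V_{E\times C}(M).$$
The *Weyl group* $W_G(E,C)$ is the group of automorphisms of $E$ induced by the $g\in G$ with ${}^gE=E$ and $gC=C$.

**Theorem** (Xu [X, Theorem 5.1.5]). *For every $k\mathcal T$-module $M$,*
$$V_{\mathcal T}(M)=\bigsqcup_{(E,C)}\iota_{E,C}\big(V_{E\times C}(M)^+\big),$$
*where $(E,C)$ runs over the isomorphism classes, that is, the $G$-conjugacy classes, of Quillen pairs. Moreover, $\iota_{E,C}$ induces a homeomorphism*
$$V_{E\times C}(M)^+/W_G(E,C)\longrightarrow \iota_{E,C}\big(V_{E\times C}(M)^+\big).$$

### Previous proofs

The case of the trivial module is due to Quillen [Q], who treats compact Lie groups and more general spaces. He proves an F-isomorphism theorem by a spectral sequence and faithfully flat descent, and then passes to spectra.

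The case where $P$ is a point is due to Avrunin and Scott [AS], building on Quillen, Alperin–Evens [AE] and Avrunin [Av]. The textbook proofs [Be, Ev] use Serre's theorem on products of Bocksteins, the Quillen–Venkov lemma [QV] and the Evens norm.

Symonds [S] gave a geometric approach to the Alperin–Evens theorem. Later generalizations of Quillen's theorem use tensor-triangular descent [Ba], nilpotence in $G$-spectra [MNN], or both [BCHNP].

The only proof of the full theorem that I know is Xu's. He reduces to stabilizers and then invokes three theorems:

1. Quillen's stratification for the $G$-space $|P|$;
2. the Alperin–Evens–Avrunin theorem, that elementary abelian subgroups cover the variety of a group representation;
3. the Avrunin–Scott subgroup theorem, which he uses to compare the varieties attached to different Quillen pairs [X, Lemma 5.1.4].

### What is new

The statement is Xu's, and the contribution is the proof. Propositions 2 and 3 below replace all three theorems. Their proofs use only finite generation, the Leray–Hirsch theorem, the Gysin sequence and induction on cells. No F-isomorphism, descent, norm map, Steenrod operation or theorem of Serre is needed, and Xu's comparison lemma disappears.

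Two observations produce the saving.

* A minimal subgroup carrying a given point of a support variety is elementary abelian, and the point lies in its open stratum. Both facts follow from a single injectivity statement about first Chern classes.
* After multiplying the space by a flag manifold, the locus that carries a given point is connected modulo $G$. This gives disjointness of the strata and identifies the fibres with Weyl group orbits.

The individual tools are classical. The use of flag manifolds is Quillen's, and the Gysin argument is a form of the idea of [QV]; see also [S, MNN]. Localization goes back to Borel [Bo], and was applied to related questions by Allday [Al] and Duflot [D]. The description of $V_E^+$ by injective homomorphisms parallels the level structures of [GS]. Lemma 4 is Xu's reduction to stabilizers [X, §4.3], which we prove in full.

## 2. Standard facts

A *$G$-complex* means a finite $G$-CW complex. Write $H_G^*(Y)$ for Borel cohomology and $V_{G,Y}=\operatorname{MaxSpec}H_G(Y)$. The order complex $|P|$ is a $G$-complex with $|P|^E=|P^E|$. We have $H^*(\mathcal T)=H_G^*(|P|)$, naturally in $(G,P)$ [T]. In this section $K$ is a subgroup of $G$ and $B$ is a finite-dimensional $kK$-module.

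**Finiteness.** By the Evens–Venkov theorem [Ev], $H(K)$ is a finitely generated algebra and $H^*(K;B)$ is a finitely generated module over it. By Shapiro's lemma and induction on cells, $H_K^*(Y;B)$ is then finitely generated over $H(G)$ for every $K$-complex $Y$. Thus all our rings $H(-)$ are finitely generated, and all restriction maps between them are finite.

We regard a point $v\in\operatorname{MaxSpec}R$ as a $k$-algebra map $R\to k$, written $r\mapsto r(v)$. A subscript $v$ denotes localization at $v$, with gradings ignored. Suppose a finite map $R\to R'$ induces $\iota$ on maximal spectra, and $Q$ is a finitely generated $R'$-module. Lying over gives
$$\operatorname{supp}_RQ=\iota(\operatorname{supp}_{R'}Q).\tag{1}$$
In particular, $\iota$ is a closed map. For a $kK$-module $N$, the variety $V_K(N)$ is the support of $\operatorname{Ext}^*_{kK}(N,N)=H^*(K;\operatorname{End}_kN)$.

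**Restriction at a point.** Let $Y$ be a $G$-complex. A point $y\in Y^K$ defines a $G$-map $G/K\to Y$. This gives a restriction $H_G(Y)\to H(K)$, and hence a map $\iota_{K,y}:V_K\to V_{G,Y}$. The map depends only on the component of $y$ in $Y^K$, is compatible with passing to subgroups of $K$, and satisfies
$$\iota_{{}^gK,\,gy}(gu)=\iota_{K,y}(u)\qquad(g\in G).\tag{2}$$
For a Quillen pair $(E,C)$ and $x\in C$, we have $\iota_{E,C}=\iota_{E,x}$.

**Characters.** For a finite abelian group $A$, put $\widehat A=\operatorname{Hom}(A,S^1)$. Each $u\in V_A$ defines a homomorphism
$$\hat u:\widehat A\to(k,+),\qquad \hat u(\chi)=c_1(\chi)(u).$$
Let $E$ be an elementary abelian $p$-group and $\chi_1,\dots,\chi_r$ a basis of $\widehat E$. For odd $p$, the ring $H(E)$ modulo nilpotents is polynomial on the $c_1(\chi_i)$. For $p=2$, it is polynomial on their square roots. In both cases $u\mapsto\hat u$ is a bijection $V_E\to\operatorname{Hom}(\widehat E,k)$, natural in $E$. Consequently
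$$u\in V_E^+\iff \hat u\text{ is injective}.\tag{3}$$
We call $(E,u)$ a *generic pair* if $E\le G$ is an elementary abelian $p$-subgroup and $u\in V_E^+$.

**Flags.** Fix a faithful unitary representation $\mathbb C^n$ of $G$. Let $F$ be the manifold of ordered decompositions of $\mathbb C^n$ into $n$ orthogonal lines. Like every compact smooth $G$-manifold, it is a $G$-complex [I]. A subgroup $K$ fixes a point of $F$ if and only if $K$ is abelian. In that case the characters of $K$ on the $n$ lines generate $\widehat K$, by faithfulness.

Let $t_1,\dots,t_n\in H_G^2(F)$ be the first Chern classes of the tautological line bundles. Their elementary symmetric functions are the Chern classes of the representation, so they come from $H(G)$. For a $K$-complex $Y$, the Leray–Hirsch theorem gives
$$H_K^*(Y\times F;B)=\bigoplus_{0\le a_i\le n-i}H_K^*(Y;B)\,t_1^{a_1}\cdots t_n^{a_n},\tag{4}$$
where each summand is a shifted copy of $H_K^*(Y;B)$. The twisted coefficients cause no difficulty. The monomials restrict to a basis of $H^*(F)$, so they identify $C^*(F)$ with a sum of shifts of $k$ in the derived category of $kK$-modules. Tensoring with $C^*(Y;B)$ gives (4).

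**Circles.** Let $S_\chi$ be the unit circle, with $K$ acting through a character $\chi$. Its Gysin sequence is
$$\cdots\to H^{i-2}(K;B)\xrightarrow{\,c_1(\chi)\,}H^i(K;B)\to H_K^i(S_\chi;B)\to\cdots.\tag{5}$$

Finally, we record the usual localization argument.

**Lemma 1.** *Let $Z$ be a $K$-subcomplex of a $K$-complex $Y$. Let $R$ be $H(K)$ or $H_K(Y)$, and let $w\in\operatorname{MaxSpec}R$. Suppose that $H^*(K_y;B)_w=0$ for all $y\in Y\setminus Z$, where $R$ acts by restriction at $y$. Then $H_K^*(Y,Z;B)_w=0$.*

*Proof.* Build $Y$ from $Z$ by attaching one orbit of cells at a time. The orbit of a $d$-cell with centre $y$ contributes the relative cohomology $H^{*-d}(K_y;B)$, on which $R$ acts by restriction at $y$. Localize the long exact sequences at $w$. ∎

## 3. Existence

**Proposition 2.** *Let $L\le G$, let $N$ be a $kL$-module, and let $v\in V_L(N)$. There is a generic pair $(E,u)$ with $E\le L$ such that $u\in V_E(N)$ and $u$ maps to $v$.*

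*Proof.* Choose $K\le L$ minimal such that $v$ is the image of some $u\in V_K(N)$. Put $B=\operatorname{End}_kN$, so that $H^*(K;B)_u\ne0$. By minimality and (1), $H^*(J;B)_u=0$ for every proper subgroup $J<K$. Lemma 1 therefore gives
$$H_K^*(Y;B)_u=0\quad\text{for every $K$-complex $Y$ with }Y^K=\varnothing.\tag{6}$$

By (4), $H_K^*(F;B)_u$ is a sum of copies of $H^*(K;B)_u$, so it is nonzero. Hence $K$ fixes a point of $F$ and is abelian.

If $\chi\in\widehat K$ is nontrivial, then $S_\chi$ has no fixed point. By (5) and (6), $c_1(\chi)$ acts bijectively on the nonzero finitely generated $H(K)_u$-module $H^*(K;B)_u$. Nakayama's lemma gives $c_1(\chi)(u)\ne0$.

Thus $\hat u:\widehat K\to(k,+)$ is injective. Since $k$ has characteristic $p$, the group $K$ is an elementary abelian $p$-group. By (3), $u\in V_K^+$. ∎

## 4. Uniqueness

**Proposition 3.** *Let $X$ be a $G$-complex. Let $(E,u)$ and $(E',u')$ be generic pairs, and let $x\in X^E$ and $x'\in X^{E'}$ satisfy $\iota_{E,x}(u)=\iota_{E',x'}(u')$. Then there is $g\in G$ such that ${}^gE'=E$, $gu'=u$, and $gx'$ lies in the component of $x$ in $X^E$.*

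*Proof.* Put $Y=X\times F$.

*Step 1: lift to one point of $V_{G,Y}$.* Choose $f\in F^E$ and $f'\in F^{E'}$, and put
$$y=(x,f),\qquad y'=(x',f'),\qquad w=\iota_{E,y}(u),\qquad w'=\iota_{E',y'}(u').$$
The homomorphisms $w,w':H_G(Y)\to k$ agree on $H_G(X)$, and hence on the elementary symmetric functions of the $t_i$. So the lists $(t_i(w))_i$ and $(t_i(w'))_i$ agree up to order. Reorder the lines of $f'$ so that the lists are equal. By (4), $H_G(X)$ and the $t_i$ generate $H_G(Y)$, so now $w=w'$.

*Step 2: describe the locus that carries $w$.* For each generic pair $(A,a)$, put
$$Z(A,a)=\{z\in Y^A:\iota_{A,z}(a)=w\}.$$
This is a union of components of $Y^A$. By (2), $gZ(A,a)=Z({}^gA,ga)$. So the union $Z$ of all the sets $Z(A,a)$ is a $G$-subcomplex of $Y$, and it contains $y$ and $y'$.

The sets $Z(A,a)$ are pairwise disjoint. To see this, let $z\in Z(A,a)$. The stabilizer $G_z$ fixes the $F$-coordinate of $z$. So $G_z$ is abelian, and its characters $\chi_1,\dots,\chi_n$ on those lines generate $\widehat{G_z}$. The composite
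$$\widehat{G_z}\twoheadrightarrow\widehat A\xrightarrow{\ \hat a\ }k$$
sends $\chi_i$ to $t_i(w)$, so it depends only on $z$ and $w$. Since $\hat a$ is injective, the kernel of the composite is the group of characters trivial on $A$. The composite therefore determines $A$, then $\hat a$, and then $a$.

Thus $Z$ is a finite disjoint union of closed connected sets, each a component of some $Y^A$. In particular, the component $D$ of $y$ in $Y^E$ is a component of $Z$, and $D\subseteq Z(E,u)$.

*Step 3: use an idempotent.* Let $z\in Y\setminus Z$. By Proposition 2 with $L=G_z$ and $N=k$, the point $w$ is not in the image of $\iota_{G_z,z}$. So $H^*(G_z)_w=0$ by (1). Lemma 1 gives $H_G^*(Y,Z)_w=0$.

Let $\varepsilon\in H_G^0(Z)$ be the indicator function of the open and closed invariant subset $GD$. Its coboundary in $H_G^*(Y,Z)$ is killed by some $s\in H_G(Y)$ with $s(w)\neq0$. Hence $s\varepsilon$ is the restriction of some $r\in H_G(Y)$. Restrict at $y$ and evaluate at $u$, then do the same with $y'$ and $u'$. This gives
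$$s(w)\,\varepsilon(y)=r(w)=s(w)\,\varepsilon(y').$$
Therefore $\varepsilon(y')=1$, so $gy'\in D$ for some $g\in G$.

The point $gy'$ lies in both $Z(E,u)$ and $Z({}^gE',gu')$. By Step 2, ${}^gE'=E$ and $gu'=u$. Finally, $D$ projects to a connected subset of $X^E$ containing $x$ and $gx'$. ∎

## 5. Proof of the theorem

Restriction along a functor $\mathcal D\to\mathcal C$ is exact and preserves tensor products, so it commutes with $\phi_M$. Hence
$$V_{\mathcal D}\to V_{\mathcal C}\quad\text{maps}\quad V_{\mathcal D}(M)\quad\text{into}\quad V_{\mathcal C}(M).\tag{7}$$

**Lemma 4.** $\displaystyle V_{\mathcal T}(M)\subseteq\bigcup_{x\in P}\iota_{G_x,x}\big(V_{G_x}(M(x))\big).$

*Proof.* We use induction on $\dim M$, the case $M=0$ being clear. Choose $x$ minimal with $M(x)\ne0$. Replacing the values of $M$ on the orbit $Gx$ by zero gives a submodule $M'$. The quotient $N=M/M'$ vanishes outside $Gx$, and $N(x)=M(x)$. In the exact sequence
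$$\operatorname{Ext}^*(N,M)\to\operatorname{Ext}^*(M,M)\to\operatorname{Ext}^*(M',M),$$
the outer terms are killed by $\ker\phi_N$ and $\ker\phi_{M'}$ respectively. So $V_{\mathcal T}(M)\subseteq V_{\mathcal T}(N)\cup V_{\mathcal T}(M')$. By induction and (1), it suffices to show that restriction
$$\operatorname{Ext}^*_{k\mathcal T}(N,N)\to\operatorname{Ext}^*_{kG_x}(N(x),N(x))$$
is an isomorphism.

Let $U=\{y: gx\le y\text{ for some }g\in G\}$. For $y\in U$, the projective module $Q_y=k\operatorname{Hom}_{\mathcal T}(y,-)$ vanishes outside $U$. Every module vanishing outside $U$ is a quotient of a sum of these $Q_y$. So $N$ has a resolution by such sums. There are two kinds of summand.

* If $y\in Gx$, then $Q_y\cong Q_x$. Here $Q_x(x)=kG_x$ and $\operatorname{Hom}(Q_x,N)=N(x)$.
* If $y\in U\setminus Gx$, then $\operatorname{Hom}(Q_y,N)=N(y)=0$. Also $Q_y(x)=0$, because distinct elements of a $G$-orbit are incomparable.

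Evaluation at $x$ therefore gives a free $kG_x$-resolution of $N(x)$ and induces an isomorphism of the two Hom complexes. ∎

*Proof of the theorem.* Write $S(E,C)=V_{E\times C}(M)^+$. Each $g\in G$ gives an isomorphism $E\times C\to{}^gE\times gC$, and the maps $M(g):M(x)\to M(gx)$ identify the two restrictions of $M$. Hence $gS(E,C)=S({}^gE,gC)$. So $W_G(E,C)$ acts on $S(E,C)$. By (2), the stratum $\iota_{E,C}(S(E,C))$ depends only on the conjugacy class of $(E,C)$.

*The strata cover $V_{\mathcal T}(M)$.* They lie in $V_{\mathcal T}(M)$ by (7). Conversely, by Lemma 4 and Proposition 2, every point of $V_{\mathcal T}(M)$ has the form $\iota_{E,x}(u)$ with $x\in P^E$ and $u\in V_E^+\cap V_E(M(x))$. Let $C$ be the component of $x$ in $P^E$. Applying (7) to $E\times\{x\}\to E\times C$ gives $u\in S(E,C)$.

*The strata are disjoint.* If two strata meet, then Proposition 3 with $X=|P|$ shows that their Quillen pairs are conjugate.

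*The homeomorphism.* Fix $(E,C)$, and write $\iota=\iota_{E,C}$, $S=S(E,C)$ and $W=W_G(E,C)$. Suppose that $u\in S$ and $v\in V_E$ satisfy $\iota(v)=\iota(u)$. Choose $E'\le E$ minimal such that $v$ comes from some $u'\in V_{E'}$. Then $(E',u')$ is a generic pair. Apply Proposition 3 with $x=x'\in C$. It gives $|E'|=|E|$, so $E'=E$ and $u'=v$. It also gives $g$ with ${}^gE=E$, $gC=C$ and $gv=u$. Together with (2), this proves
$$\iota^{-1}(\iota(u))=Wu\qquad\text{for all }u\in S.$$

In particular, $S=\iota^{-1}(\iota(S))$. The map $\iota$ is closed, so its restriction $S\to\iota(S)$ to this full preimage is closed. That restriction is a continuous closed surjection whose fibres are the $W$-orbits. It therefore induces a homeomorphism $S/W\to\iota(S)$. ∎

**Remark.** The three theorems used in the earlier proof are now consequences. Quillen's stratification for $|P|$ is the case of the trivial module, and the Alperin–Evens–Avrunin theorem follows from Proposition 2 and (7).

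For the subgroup theorem, let $N$ be a $kG$-module, let $L\le G$, and suppose that $v\in V_L$ maps into $V_G(N)$. By Proposition 2, $v$ comes from a generic pair $(E,u)$ with $E\le L$, and its image in $V_G$ comes from a generic pair $(E',u')$ with $u'\in V_{E'}(N)$. These pairs are conjugate by Proposition 3 with $X$ a point. Hence $u\in V_E(N)$, and so $v\in V_L(N)$.
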